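\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Necessary and sufficient conditions in the universal robust limit
theorem for nonlinear L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. Let $(X_i,Y_i,Z_i)$ be i.i.d.\ under a sublinear
expectation and let $\alpha\in(0,2]$. We determine exactly when
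\[
\Big(\frac1{\sqrt n}\sum_{i=1}^nX_i,\ \frac1n\sum_{i=1}^nY_i,\
\frac1{n^{1/\alpha}}\sum_{i=1}^nZ_i\Big)
\]
converges in distribution, with no moment assumption, and we describe all
possible limits. The criterion is a joint consistency condition. The marginal
conditions in the theorem of Hu, Jiang, Liang and Peng do not imply it, and we
give a counterexample to that theorem as stated. The criterion comes from a
Gnedenko--Kolmogorov theorem for triangular arrays, with an error bound, which
also gives a L\'evy--Khintchine formula for every nonlinear L\'evy process that
is tight and continuous in distribution. For affinely normalized sums with a
full limit, convergence at time one already forces convergence of the L\'evy
triplets. For general arrays it does not: in every dimension, two different
nonlinear L\'evy processes can have the same distribution at time one.

\medskip
\textbf{MSC-classification}. 60F05, 60E07, 60G51, 60G52, 60G65, 45K05

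\section{Introduction}

A sublinear expectation evaluates a random outcome by its worst case over a
family of probability measures. The basic limit theorem in this setting is
Peng's \cite{Peng}: for i.i.d.\ pairs $(X_i,Y_i)$ with suitable moments,
$(n^{-1/2}\sum X_i,n^{-1}\sum Y_i)$ converges to a $G$-distribution. Bayraktar
and Munk \cite{BM} proved a counterpart for $n^{-1/\alpha}\sum Z_i$ with
$\alpha\in(1,2)$. Its limit is a nonlinear L\'evy process in the sense of Hu and
Peng \cite{HP} and Neufeld and Nutz \cite{NN}, taken at time one.

Hu, Jiang, Liang and Peng \cite{HJLP} considered the three sums together,
allowing dependence between the components. Their universal robust limit theorem
asserts joint convergence for $\alpha\in(1,2)$ under three hypotheses: moment
conditions on $(X_1,Y_1)$, a first moment bound on the normalized sums of the
$Z_i$, and a consistency condition relating $Z_1$ to a set of stable L\'evy
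measures. Jiang and Liang \cite{JL} treated the $Z$-component for
$\alpha\in(0,1]$, with symmetric limits and a fractional moment bound on the
sums. Jiang, Hu and Liang \cite{JHL} obtained rates for $\alpha\in(1,2)$ from
higher moments and a uniform joint consistency condition. In an abstract
framework, Blessing, Kupper and Nendel \cite{BKN} deduced convergence of convex
monotone schemes from convergence of their generators; see \cite{BJKL} for rates.

These are all sufficient conditions. Necessary and sufficient ones were found by
Zhang \cite{Z1,Z2} for $G$-normal limits. On the side of the limit process, the
general L\'evy--Khintchine formula was left open in \cite{HP,NN}. K\"uhn
\cite{Kuhn} proved it assuming that smooth functions lie in the domain of the
generator, and \cite{HJLP,JL} proved it for the processes constructed there.

This article asks for the exact conditions of convergence, as in the classical
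theory of Gnedenko and Kolmogorov \cite{GK}. We obtain the following.
\begin{enumerate}
\item A necessary and sufficient condition in the universal robust limit
theorem, for all $\alpha\in(0,2]$ and without moments (Theorem \ref{main}). The
L\'evy measures of the limit need not be stable (Example \ref{ex:nonstable}).
\item A counterexample to \cite[Theorem 3.4]{HJLP} as stated (Example
\ref{ex:source}). Under its hypotheses the joint law may oscillate. Theorem
\ref{main}(ii) identifies the missing condition.
\item The L\'evy--Khintchine formula with no assumption on the generator
(Theorem \ref{LK}), and exact criteria for arrays with i.i.d.\ rows (Theorem
\ref{array}) and for arbitrary affine normalizations (Theorem \ref{affine}).
\item The failure of the one-time form of the classical theorem. A classical
infinitely divisible law determines its triplet, so convergence of row sums is
equivalent to convergence of triplets. Under sublinear expectation both
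statements are false, already on the line (Theorem \ref{nonunique}).
\end{enumerate}

Several tools are borrowed. Mollifying a convex scheme is Krylov's method
\cite{Krylov}, also used in \cite{BJKL,JHL}. Lemma \ref{step} is a form of the
nonlinear Chernoff estimate \cite{MO}, proved by a recursion of
Crandall--Liggett type \cite{CL}. The limit semigroup is Nisio's envelope, as in
\cite{DKN}. The use of symmetry groups in Section \ref{sec:normed} comes from the
theory of operator-stable laws \cite{Sharpe}. The qualitative implication from
generators to sums is essentially contained in \cite{BKN}; we prove it directly
in order to get a bound free of moments.

Section 2 fixes notation and Section 3 states the results. The limit theorems
are proved in Section 4. Section 5 contains the examples and the proof of
Theorem \ref{nonunique}. Two lemmas on generators are proved in the Appendix.

\section{Preliminaries}

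Put $\|f\|_j=\max_{0\le i\le j}\|D^if\|_\infty$ on $C_b^j(\R^m)$, and
$\|\phi\|_{BL}=\|\phi\|_\infty\vee\mathrm{Lip}(\phi)$ on $C_{b,Lip}(\R^m)$. Fix a
smooth function $\chi$ that is a nondecreasing function of $|z|$, equals $0$ for
$|z|\le1$ and equals $1$ for $|z|\ge2$. Set
\[
\chi_R=\chi(\cdot/R),\qquad \tau(z)=z(1-\chi(z)),\qquad
\omega(z)=|z|^2(1-\chi(z))+\chi(z).
\]
Thus $\omega$ is comparable to $|z|^2\wedge1$. Unless stated otherwise, $C$
depends only on $m$, and $C_K$ only on $m$ and $K$.

\subsection{Distributions and convergence}

A \emph{distribution} is a sublinear expectation $\F$ on $C_{b,Lip}(\R^m)$ that
is tight, meaning $\F[\chi_R]\to0$ as $R\to\infty$. Every random vector $W$ below
is assumed to have a tight law $\E[\phi(W)]$. This only says that $W$ is finite,
and it follows from any moment bound. By the Hahn--Banach and Daniell--Stone
theorems \cite[Section 1.2]{Peng},
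\[
\F[\phi]=\max_{P\in\mathcal P(\F)}E_P[\phi],
\]
where $\mathcal P(\F)$ is the set of Borel probability measures dominated by
$\F$. The same supremum defines $\F$ on unbounded functions. We write $a\F$ for
the image of $\F$ under an affine map $a$.

The operator $T_\F\phi(x)=\F[\phi(x+\cdot)]$ is monotone and sublinear, is a
contraction for $\|\cdot\|_\infty$, and does not increase $\|\cdot\|_{BL}$. Put
$(\F*\F')[\phi]=\F[T_{\F'}\phi]$. A sum of $k$ i.i.d.\ vectors, in Peng's sense,
with distribution $\F$ has distribution $\F^{*k}[\phi]=T_\F^k\phi(0)$.

We write $\F_n\to\F$ if $\F_n[\phi]\to\F[\phi]$ for all $\phi\in C_{b,Lip}$ and
$\F$ is a distribution. In particular, limits are required to be tight. The
sequence is then uniformly tight, so by the Arzel\`a--Ascoli theorem this is
convergence in the complete metric
\[
d(\F,\F')=\sup_{\|\phi\|_{BL}\le1}|\F[\phi]-\F'[\phi]|.
\]
Note that $d(\F_1*\F_2,\F_1'*\F_2')\le d(\F_1,\F_1')+d(\F_2,\F_2')$.

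\subsection{Generators and L\'evy triplets}

\begin{definition}
A \emph{generator} is a sublinear functional $G:C_b^3(\R^m)\to\R$ such that
$G[f]\le0$ whenever $f\le f(0)$, and $G[\chi_R]\to0$ as $R\to\infty$. We set
$Gf(x)=G[f(x+\cdot)]$ and
\[
\|G-G'\|=\sup_{\|f\|_3\le1}|G[f]-G'[f]|,\qquad
K(G)=G[\omega]+\sum_{i=1}^mG[\tau_i]\vee G[-\tau_i].
\]
\end{definition}

A generator satisfies $G[f+c]=G[f]$ for constants $c$, and $G[f]\le G[g]$ if
$f\le g$ and $f(0)=g(0)$. Let $K(G)\le K$. Taylor's formula gives
$|f-f(0)-\langle Df(0),\tau\rangle|\le C\|f\|_2\,\omega$, whence
\begin{equation}\label{bound}
\|Gf\|_\infty\le CK\|f\|_2,\qquad \|Gf\|_{BL}\le CK\|f\|_3 .
\end{equation}
Splitting $f=f(1-\chi_r)+f\chi_r$, we get for $r\ge1$
\begin{equation}\label{local}
|G[f]|\le CK\|f\|_{C^2(\{|z|\le2r\})}+\|f\|_\infty G[\chi_r].
\end{equation}
Applied to $\chi_R(x+\cdot)-\chi_R(x)$, this gives
$\|G\chi_R\|_\infty\le CKr/R+G[\chi_r]$ for $R\geq1$. Hence
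\begin{equation}\label{lyap}
\|G\chi_R\|_\infty\to0\qquad\text{as }R\to\infty.
\end{equation}

A L\'evy triplet $\theta=(\nu,b,Q)$ consists of a measure $\nu$ on
$\R^m\setminus\{0\}$ with $\int\omega\,d\nu<\infty$, a vector $b$ and a matrix
$Q\ge0$. It defines the linear generator
\[
\ell_\theta[f]=\int\big(f-f(0)-\langle Df(0),\tau\rangle\big)d\nu
+\langle b,Df(0)\rangle+\tfrac12\tr[QD^2f(0)].
\]
Triplets are given the metric $\|\ell_\theta-\ell_{\theta'}\|$. An
\emph{uncertainty set} is a nonempty compact convex set of triplets. The next two
lemmas are proved in the Appendix. The representation in the second is of
Courr\`ege type; compare \cite{Kuhn}.

\begin{lemma}\label{compact}
A family of generators with $\sup K(G)<\infty$ and
$\lim_{R\to\infty}\sup G[\chi_R]=0$ is relatively compact in the space of
generators. If generators $G_n$ converge pointwise to a generator $G$, then
$\|G_n-G\|\to0$.
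\end{lemma}

\begin{lemma}\label{triplets}
The map $G\mapsto\Theta(G)=\{\theta:\ell_\theta\le G\}$ is a bijection from
generators onto uncertainty sets, with inverse
$\Theta\mapsto\max_{\theta\in\Theta}\ell_\theta$. The Hausdorff distance between
$\Theta(G)$ and $\Theta(G')$ equals $\|G-G'\|$.
\end{lemma}

For a distribution $\F$ and $k>0$, the functional $G=k(\F-\delta_0)$ is a
generator. We have $\ell\le G$ exactly when $\delta_0+\ell/k\le\F$, so
\begin{equation}\label{thetan}
\Theta(G)=\big\{(kP|_{\R^m\setminus\{0\}},\,kE_P[\tau],\,0):
P\in\mathcal P(\F)\big\}.
\end{equation}

\subsection{Nonlinear L\'evy processes}

We identify a nonlinear L\'evy process with its family of distributions
$(\LL_t)_{t\ge0}$. This is a family with $\LL_0=\delta_0$ and
$\LL_s*\LL_t=\LL_{s+t}$, and we require $\LL_t\to\delta_0$ as $t\downarrow0$.
Backward iteration turns such a family into a process with stationary independent
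increments on the canonical space, as in \cite[Appendix]{HJLP}.

To an uncertainty set $\Theta$ with generator $G$ belongs the partial
integro-differential equation (PIDE) $\partial_tu=Gu$, that is,
\begin{equation}\label{PIDE}
\left\{\begin{aligned}
&\partial_tu-\sup_{(\nu,b,Q)\in\Theta}\Big\{\int\big(u(t,x+\lambda)-u(t,x)
-\langle Du,\tau(\lambda)\rangle\big)\nu(d\lambda)\\
&\hspace{9em}+\langle b,Du\rangle+\tfrac12\tr[QD^2u]\Big\}=0,\\
&u(0,\cdot)=\phi\in C_{b,Lip}(\R^m),\qquad (t,x)\in[0,1]\times\R^m .
\end{aligned}\right.
\end{equation}
Viscosity solutions are as in \cite{HJLP}. A subsolution is a bounded upper
semicontinuous $v$ with $v(0,\cdot)\le\phi$ such that $\partial_t\psi\le G\psi$ at
every point where a test function $\psi\ge v$ in $C_b^{2,3}((0,1]\times\R^m)$
equals $v$. Supersolutions are defined symmetrically.

\section{Main results}

Let $W_i=(X_i,Y_i,Z_i)$ be i.i.d.\ in $\R^{3d}$, and put
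\[
S_n=\sum_{i=1}^nW_i=(S_n^1,S_n^2,S_n^3),\qquad
N_s(x,y,z)=(s^{1/2}x,\,sy,\,s^{1/\alpha}z).
\]
For comparison, we recall the hypotheses of \cite{HJLP}, where $\alpha\in(1,2)$.
Write $\delta_\lambda\varphi(z)=\varphi(z+\lambda)-\varphi(z)-\langle
D\varphi(z),\lambda\rangle$.
\begin{description}
\item[(A1)] $\E[\pm X_1]=0$, and $\E[(|X_1|^2-\gamma)^+]+\E[(|Y_1|-\gamma)^+]\to0$
as $\gamma\to\infty$.
\item[(A2)] $\E[\pm Z_1]=0$ and $\sup_n\E[n^{-1/\alpha}|S_n^3|]<\infty$.
\item[(A3)] There is a compact convex set $\mathcal L$ of $\alpha$-stable L\'evy
measures such that, for each $\varphi\in C_b^3(\R^d)$ and uniformly in $z$,
\[
\lim_{s\downarrow0}s^{-1}\E[\varphi(z+s^{1/\alpha}Z_1)-\varphi(z)]
=\sup_{F\in\mathcal L}\int\delta_\lambda\varphi(z)F(d\lambda).
\]
\end{description}
None of these is a standing assumption here.

\begin{theorem}\label{main}
Let $\alpha\in(0,2]$.

\textup{(i)} The sequence $N_{1/n}S_n$ converges in distribution if and only if
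the limit
\begin{equation}\label{C}
G[f]=\lim_{n\to\infty}n\,\E[f(N_{1/n}W_1)-f(0)]
\end{equation}
exists in $\R$ for every $f\in C_b^3(\R^{3d})$. In that case $G$ is a generator,
and
\[
\lim_{n\to\infty}\E[\phi(N_{1/n}S_n)]=u^\phi(1,0),\qquad\phi\in C_{b,Lip}(\R^{3d}),
\]
where $u^\phi$ is the unique viscosity solution of \eqref{PIDE} with
$\Theta=\Theta(G)$. The generators that arise are exactly those with
$G[f\circ N_s]=sG[f]$ for all $f$ and all $s>0$.

\textup{(ii)} Suppose that $\alpha<2$ and \textup{(A1)} holds. Then $N_{1/n}S_n$
converges in distribution if and only if the limit
\begin{equation}\label{J}
\Gamma(\varphi,p,A)=\lim_{n\to\infty}\E\Big[n\big(\varphi(n^{-1/\alpha}Z_1)
-\varphi(0)\big)+\langle p,Y_1\rangle+\tfrac12\langle AX_1,X_1\rangle\Big]
\end{equation}
exists in $\R$ for all $\varphi\in C_b^3(\R^d)$, $p\in\R^d$ and symmetric $A$. In
that case $G[f]=\Gamma(f(0,0,\cdot),D_yf(0),D_x^2f(0))$.
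\end{theorem}

\begin{remark}
Condition \eqref{J} is a pointwise version of the joint condition assumed in
\cite{JHL}, which is therefore necessary in this form. It does not follow from
(A1)--(A3); see Example \ref{ex:source}. It does follow from (A1) and (A3) if one
of $Z_1$ and $(X_1,Y_1)$ is independent from the other, or if $\mathcal L$ is a
singleton, since the expectation in \eqref{J} then splits asymptotically into two
convergent terms. Assumption (A2) is never needed.
\end{remark}

Theorem \ref{main} rests on two general results.

\begin{theorem}[L\'evy--Khintchine formula]\label{LK}
For every nonlinear L\'evy process there is a unique uncertainty set $\Theta$ such
that
\[
\lim_{t\downarrow0}\frac{\LL_t[f]-f(0)}t=G[f]:=\max_{\theta\in\Theta}\ell_\theta[f],
\qquad f\in C_b^3(\R^m).
\]
Every uncertainty set belongs to exactly one process, denoted $(\LL_t^G)$. The
function $u(t,x)=\LL^G_t[\phi(x+\cdot)]$ is the unique viscosity solution of
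\eqref{PIDE}.
\end{theorem}

Uniqueness for \eqref{PIDE} holds here without the uniform condition on small
jumps used in \cite{HP,NN}.

\begin{theorem}[Triangular arrays]\label{array}
Let $\F_n$ be distributions on $\R^m$, let $k_n\to\infty$ be positive integers, and
put $G_n=k_n(\F_n-\delta_0)$. The following are equivalent.
\begin{description}
\item[(a)] $\F_n^{*\fl{k_nt}}$ converges for every $t\in(0,1]$.
\item[(b)] $G[f]=\lim_nG_n[f]$ exists in $\R$ for every $f\in C_b^3$, and
$G[\chi_R]\to0$ as $R\to\infty$.
\item[(c)] The sets $\Theta(G_n)$, given by \eqref{thetan}, converge in the
Hausdorff metric to an uncertainty set $\Theta$.
\end{description}
In that case $\Theta=\Theta(G)$ and the limit in \textup{(a)} is $\LL_t^G$. For
every generator $G$ and every $n$,
\begin{equation}\label{rate}
\sup_{t\in[0,1]}d\big(\F_n^{*\fl{k_nt}},\LL_t^G\big)
\le C_{K(G)}\big(\|G_n-G\|^{1/3}+k_n^{-1/4}\big).
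\end{equation}
Finally, $\F_n^{*k_n}\to\F$ if and only if $\{G_n\}$ is relatively compact and
$\LL_1^G=\F$ for each of its limit points $G$.
\end{theorem}

Taking for $\F_n$ an $n$-th convolution root, we see that the infinitely divisible
distributions, the limits of row sums, and the distributions $\LL_1^G$ form one
class.

\begin{remark}
The exponent $1/3$ cannot be increased. Take $G[f]=\frac12\sigma^2f''(0)$ and
$\F_n=(1-\frac1n)\delta_0+\frac1{2n}(\delta_\sigma+\delta_{-\sigma})$, with $k_n=n$
and $\sigma\le1$. Then $\|G_n-G\|\le\sigma^3$, while the test function
$\mathrm{dist}(\cdot,\sigma\mathbb Z)$ gives $d(\F_n^{*n},\LL_1^G)\ge c\sigma$ with
an absolute $c>0$. We do not know whether $1/4$ is optimal. Better rates hold in
special nondegenerate cases \cite{Song}.
\end{remark}

It remains to decide whether $t=1$ alone suffices in (a). Call $\F$ \emph{full} if
$\F[|\lambda|\wedge1]>0$ for every nonzero affine function $\lambda:\R^m\to\R$.

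\begin{theorem}[Affine normalizations]\label{affine}
Let $W_i$ be i.i.d.\ in $\R^m$ with partial sums $S_n$. Let $B_n$ be invertible
matrices, $c_n\in\R^m$, and $\F$ a full distribution. Then $B_nS_n-c_n$ converges in
distribution to $\F$ if and only if
\[
G_n[f]=n\,\E[f(B_nW_1-c_n/n)-f(0)]
\]
converges pointwise on $C_b^3$ to a generator $G$ with $\LL_1^G=\F$.
\end{theorem}

\begin{theorem}[Non-uniqueness at time one]\label{nonunique}
For every $m\ge1$ there are generators $G\ne G'$ with $\LL_1^G=\LL_1^{G'}$. There is
an array for which $\F_n^{*n}$ converges but \textup{(a)--(c)} fail.
\end{theorem}

\section{Proof of the limit theorems}

\subsection{Estimates for convolution powers}

Let $J_\eps$, $\eps\in(0,1]$, be convolution with a smooth probability density
scaled to the ball of radius $\eps$. For $\|\phi\|_{BL}\le1$,
\[
\|J_\eps\phi-\phi\|_\infty\le\eps,\qquad\|J_\eps\phi\|_2\le C\eps^{-1},\qquad
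\|J_\eps\phi\|_3\le C\eps^{-2}.
\]
Since $\F$ is a supremum of linear expectations, we also have
$T_\F J_\eps\phi\le J_\eps T_\F\phi$. In the next three lemmas $h\in(0,1]$,
$T=T_\F$, $G=(\F-\delta_0)/h$ and $K(G)\le K$. Thus $Tf=f+hGf$ on $C_b^3$.

\begin{lemma}\label{lind}
If $G'=(\F'-\delta_0)/h$, then $d(\F^{*j},\F'^{*j})\le C(jh\|G-G'\|)^{1/3}$.
\end{lemma}

\begin{proof}
Let $\Delta=\|G-G'\|$, $\|\phi\|_{BL}\le1$ and $u_i=T_{\F'}^i\phi$. Then
\[
TJ_\eps u_i\le T_{\F'}J_\eps u_i+Ch\Delta\eps^{-2}\le J_\eps u_{i+1}+Ch\Delta\eps^{-2}.
\]
Iterating gives $T^j\phi\le u_j+2\eps+Cjh\Delta\eps^{-2}$. Exchange $\F$ and $\F'$,
and take $\eps=(jh\Delta)^{1/3}$. If this number is $0$ or exceeds $1$, the claim is
trivial.
\end{proof}

\begin{lemma}\label{short}
For $t=jh\le1$ and $f\in C_b^3$,
\[
d(\F^{*j},\delta_0)\le C_K\sqrt t,\qquad
|\F^{*j}[f]-f(0)-tG[f]|\le C_Kt^{3/2}\|f\|_3 .
\]
\end{lemma}

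\begin{proof}
By contraction and \eqref{bound},
$\|T^jf-f\|_\infty\le j\|Tf-f\|_\infty\le CKt\|f\|_2$. Taking
$f=J_{\sqrt t}\,\phi$ gives the first bound. For the second, let $g=Gf$.
Sublinearity gives
\[
-hT^i(-g)\le T^{i+1}f-T^if\le hT^ig .
\]
For $i<j$, both outer terms are within $C_Kh\sqrt t\,\|f\|_3$ of $hg$, by the first
bound and \eqref{bound}. Sum over $i$.
\end{proof}

\begin{lemma}\label{step}
Let $0<h'\le h$, $p=h'/h$ and $\tilde\F=(1-p)\delta_0+p\F$, so that
$(\tilde\F-\delta_0)/h'=G$. Then for $t\le1$,
\[
d\big(\tilde\F^{*\fl{t/h'}},\F^{*\fl{t/h}}\big)\le C_Kh^{1/4}.
\]
\end{lemma}

\begin{proof}
Put $\tilde T=(1-p)I+pT$ and $a_{j,k}=\|\tilde T^jf-T^kf\|_\infty$. By contraction,
\[
a_{j,k}\le(1-p)a_{j-1,k}+pa_{j-1,k-1}\qquad(j,k\ge1),
\]
while $a_{0,k}\le k\|Tf-f\|_\infty$ and $a_{j,0}\le jp\|Tf-f\|_\infty$. If $\beta_j$
is binomial with parameters $(j,p)$, then $E|\beta_j-k|$ satisfies the same
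recursion with equality, with boundary values $k$ and $jp$. Hence
\[
a_{j,k}\le E|\beta_j-k|\,\|Tf-f\|_\infty\le CKh\big(\sqrt{jp}+|jp-k|\big)\|f\|_2 .
\]
For $j=\fl{t/h'}$ and $k=\fl{t/h}$ we have $jp\le1/h$ and $|jp-k|\le1$, so
$a_{j,k}\le CK\sqrt h\,\|f\|_2$. Take $f=J_\eps\phi$ with $\eps=h^{1/4}$.
\end{proof}

Lemmas \ref{step} and \ref{lind} together give the following. If $1\le k\le k'$ are
real, $G=k(\F-\delta_0)$, $G'=k'(\F'-\delta_0)$ and $K(G)\le K$, then
\begin{equation}\label{two}
\sup_{t\le1}d\big(\F^{*\fl{kt}},\F'^{*\fl{k't}}\big)\le C\|G-G'\|^{1/3}+C_Kk^{-1/4}.
\end{equation}

\subsection{The construction of the nonlinear L\'evy process}

Fix a generator $G$ and put $K=K(G)$. For $\theta\in\Theta(G)$, let
$(\mu_t^\theta)$ be the classical convolution semigroup with triplet $\theta$, and set
\[
\M_h[\phi]=\sup_{\theta\in\Theta(G)}\int\phi\,d\mu_h^\theta .
\]
Dynkin's formula reads
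$\int f\,d\mu_h^\theta-f(0)=\int_0^h\!\int\ell_\theta f\,d\mu_s^\theta\,ds$. It gives
$\M_h[\chi_R]\le h\|G\chi_R\|_\infty$, so $\M_h$ is tight by \eqref{lyap}. As in Lemma
\ref{short}, it also gives $d(\mu_s^\theta,\delta_0)\le C_K\sqrt s$ for $s\le1$. Using
the formula once more, with \eqref{bound}, we obtain
\[
\|(\M_h-\delta_0)/h-G\|\le C_K\sqrt h,\qquad h\le1 .
\]
By \eqref{two}, the limit
\[
\LL_t^G=\lim_{h\downarrow0}\M_h^{*\fl{t/h}}
\]
exists in the metric $d$ for $t\le1$. Now $\fl{(s+t)/h}-\fl{s/h}-\fl{t/h}\in\{0,1\}$
and $\M_h\to\delta_0$. Hence the limit exists for all $t\ge0$, and
$\LL_s^G*\LL_t^G=\LL_{s+t}^G$. Passing to the limit in Lemma \ref{short}, we get for
$t\le1$
\begin{equation}\label{expand}
d(\LL_t^G,\delta_0)\le C_K\sqrt t,\qquad
|\LL_t^G[f]-f(0)-tG[f]|\le C_Kt^{3/2}\|f\|_3 .
\end{equation}
So $(\LL_t^G)$ is a nonlinear L\'evy process. It determines $G$, and so do its values
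along any sequence $t_j\downarrow0$.

Taking $\F'=\M_{1/k'}$ in \eqref{two} and letting $k'\to\infty$ proves \eqref{rate}.
Indeed, we may assume $\|G_n-G\|\le1$, and then $K(G_n)\le K(G)+C$.

\subsection{Necessity and the L\'evy--Khintchine formula}

The point of the next lemma is that tightness of the sums can be tested on classical
i.i.d.\ sums, for which characteristic functions are available.

\begin{lemma}\label{nec}
If $\{\F_n^{*k_n}\}$ is uniformly tight, then $\{k_n(\F_n-\delta_0)\}$ is relatively
compact.
\end{lemma}

\begin{proof}
Write $G_n=k_n(\F_n-\delta_0)$. For $P\in\mathcal P(\F_n)$, monotonicity gives
$P^{*k_n}\le\F_n^{*k_n}$. So the measures $P^{*k_n}$ form a tight family. Given
$\eta\in(0,\frac12]$, there is $\delta\in(0,1]$ such that
$|\hat P(\xi)^{k_n}-1|\le\eta$ for $|\xi|\le\delta$, for all $n$ and $P$. By
continuity, $\hat P=\exp(k_n^{-1}\mathrm{Log}\,\hat P^{k_n})$ on this ball. Therefore
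\begin{equation}\label{cf}
k_n|\hat P(\xi)-1|\le4\eta,\qquad|\xi|\le\delta .
\end{equation}
Averaging the real part over the ball gives
$k_nE_P[|\delta z|^2\wedge1]\le C\eta$. Thus $G_n[\chi_{1/\delta}]\le C\eta$, and
$G_n[\omega]$ is bounded. Since $|\sin(\delta z_i)-\delta\tau_i(z)|\le C\omega(z)$, the
imaginary part of \eqref{cf} at $\xi=\delta e_i$ bounds $G_n[\pm\tau_i]$. Apply Lemma
\ref{compact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{array}]
By Lemmas \ref{compact} and \ref{triplets}, each of (b) and (c) says that
$\|G_n-G\|\to0$ for some generator $G$. This implies (a), by \eqref{rate}.
Conversely, assume (a). Then $\{G_n\}$ is relatively compact by Lemma \ref{nec}. By
\eqref{rate}, every limit point $G$ satisfies $\LL_t^G=\lim_n\F_n^{*\fl{k_nt}}$ for
$t\le1$. By \eqref{expand} there is only one such $G$. The last assertion follows from
Lemma \ref{nec} and \eqref{rate} by passing to subsequences.
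\end{proof}

\begin{proof}[Proof of Theorem \ref{LK}, except for the PIDE]
Let $(\LL_t)$ be a nonlinear L\'evy process. It is continuous in $t$, because
$d(\LL_{s+t},\LL_s)\le d(\LL_t,\delta_0)$. So the array $\F_n=\LL_{1/n}$, $k_n=n$,
satisfies (a), with limit $\LL_t$. Hence $\LL_t=\LL_t^G$ for some generator $G$, first
for $t\le1$ and then for all $t$. The remaining claims follow from \eqref{expand} and
Lemma \ref{triplets}.
\end{proof}

\subsection{Connection to the PIDE}

The following proposition completes the proof of Theorem \ref{LK}.

\begin{proposition}
The function $u(t,x)=\LL_t^G[\phi(x+\cdot)]$ is a viscosity solution of \eqref{PIDE}.
Every subsolution $v$ and every supersolution $w$ satisfy $v\le u\le w$.
\end{proposition}

\begin{proof}
By \eqref{expand}, $u$ is bounded and uniformly continuous. If a test function $\psi$
touches $u$ from above at $(t,x)$, the semigroup property and \eqref{expand} give
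\[
\psi(t,x)\le\LL_s^G[\psi(t-s,x+\cdot)]=\psi(t-s,x)+sG\psi(t-s,x)+O(s^{3/2}).
\]
By \eqref{local}, $G\psi$ is continuous in time, so $\partial_t\psi\le G\psi$ at
$(t,x)$. The supersolution inequality is obtained in the same way.

\emph{Step 1: comparison with smooth functions.} Let
$\psi\in C_b^\infty([t_0,1]\times\R^m)$ satisfy $\partial_t\psi\ge G\psi$ and
$\psi(t_0,\cdot)\ge v(t_0,\cdot)$. We claim that $\psi\ge v$. Otherwise, fix
$M>\|v\|_\infty+\|\psi\|_\infty$. For some $\eta>0$ and all large $R$, the function
\[
v-\psi-M\chi_R(x)-\eta(t-t_0)
\]
attains a positive maximum, at a point with time coordinate $t^*>t_0$. Adding this
maximum to $\psi+M\chi_R+\eta(t-t_0)$ gives a function touching $v$ from above. We
extend it to $(0,1]$ by interpolating, with a time cutoff supported before $t^*$, to
the constant $\|v\|_\infty$. At the touching point,
\[
\partial_t\psi+\eta\le G\psi+M\|G\chi_R\|_\infty,
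\]
which contradicts \eqref{lyap} for large $R$. Symmetrically,
$\partial_t\psi\le G\psi$ and $\psi(t_0,\cdot)\le w(t_0,\cdot)$ imply $\psi\le w$.

\emph{Step 2: $v\le u$.} Mollify $u$ in space and forward in time, obtaining $\psi$.
As for $J_\eps$, we have $\LL_s^G[\psi(t,x+\cdot)]\le\psi(t+s,x)$. Hence
$\partial_t\psi\ge G\psi$ by \eqref{expand}. Step 1 gives
$v\le\psi+\|\psi-u\|_\infty$, and $\psi\to u$ uniformly.

\emph{Step 3: $u\le w$.} Let $f\in C_b^\infty$ with $f\le w(t_0,\cdot)$, and let
$\theta\in\Theta(G)$. The function $\psi(t,x)=\int f(x+\cdot)\,d\mu^\theta_{t-t_0}$
satisfies $\partial_t\psi=\ell_\theta\psi\le G\psi$. By Step 1,
$w(t_0+h,\cdot)\ge T_{\M_h}f$. Uniform approximation from below extends this to
$f\in C_{b,Lip}$. By induction, $w(t,\cdot)\ge T_{\M_{t/n}}^n\phi$, and the right side
tends to $u(t,\cdot)$.
\end{proof}

\subsection{Normalized sums}\label{sec:normed}

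\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $\F_n$ be the distribution of $N_{1/n}W_1$, and $k_n=n$. If $N_{1/n}S_n$
converges to $\F$, then
\[
N_{1/n}S_{\fl{nt}}=N_{\fl{nt}/n}\,N_{1/\fl{nt}}S_{\fl{nt}}
\]
converges to $N_t\F$. So (a) of Theorem \ref{array} holds. This gives \eqref{C}, and
also $\LL_t^G=N_t\LL_1^G$ for $t\le1$.

Conversely, assume \eqref{C}. Then $c=\sup_nG_n[\chi]<\infty$. For an integer $j\ge1$
and $R\ge2j^{1\vee(1/\alpha)}$ we have $\chi_R\le\chi\circ N_{1/j}$. Thus
\[
G_n[\chi_R]\le j^{-1}G_{nj}[\chi]\le c/j .
\]
So (b) holds, and Theorems \ref{array} and \ref{LK} give the convergence and the PIDE.

The processes $(N_s\LL_t^G)_{t\ge0}$ and $(\LL_{st}^G)_{t\ge0}$ have generators
$G[\,\cdot\circ N_s]$ and $sG$. So the scaling identity for $G$ is equivalent to
$N_s\LL_t^G=\LL_{st}^G$. For a limit this holds when $s,t\le1$, and the identity for $G$
extends to $s>1$ by inversion. Conversely, if $G$ satisfies the identity and $W_1$ has
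distribution $\LL_1^G$, then $N_{1/n}S_n$ has distribution $\LL_1^G$ for every $n$.

(ii) Write $(X,Y,Z)=W_1$, and let $P$ range over the measures representing its
distribution. By (A1) and truncation, $E_P[X]=0$, and $|X|^2+|Y|$ is integrable
uniformly in $P$. Testing either \eqref{C} or \eqref{J} with $\chi(z)$ gives
\begin{equation}\label{tail}
\sup_PP(|Z|>r)\le cr^{-\alpha},\qquad r>0 .
\end{equation}
In the rest of the proof, $c$ may depend on $f$, $\alpha$ and the law of $W_1$. For
$f\in C_b^3(\R^{3d})$, put
\[
r_f(x,y,z)=f(x,y,z)-f(0,0,z)-\langle D_xf(0),x\rangle-\langle D_yf(0),y\rangle
-\tfrac12\langle D_x^2f(0)x,x\rangle .
\]
Expanding first in $y$, and then in $x$ around $(0,0,z)$, we find
\[
|r_f|\le c(|x|^2+|y|)\big(|(x,y,z)|\wedge1\big)+c|x|(|z|\wedge1).
\]
With $\zeta_n=|n^{-1/\alpha}Z|\wedge1$, it follows that
\[
n|r_f(N_{1/n}W_1)|\le c(|X|^2+|Y|)\big(|N_{1/n}W_1|\wedge1\big)+c\sqrt n\,|X|\zeta_n .
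\]
The expectation of the first term tends to $0$ uniformly in $P$, by uniform
integrability and tightness. By \eqref{tail}, $nE_P[\zeta_n^2]\le c$ and
$nE_P[\zeta_n^2;\zeta_n\le\delta]\le c\delta^{2-\alpha}$ for $\delta<1$. The
Cauchy--Schwarz inequality gives
\[
\sqrt n\,E_P[|X|\zeta_n]\le c\delta^{1-\alpha/2}+c\,E_P[|X|^2;\zeta_n>\delta]^{1/2}.
\]
This tends to $0$ uniformly in $P$ as $n\to\infty$ and then $\delta\to0$.

Hence the $n$-th terms of \eqref{C} and \eqref{J} differ by $o(1)$ when
$(\varphi,p,A)=(f(0,0,\cdot),D_yf(0),D_x^2f(0))$. Every triple $(\varphi,p,A)$ arises in
this way, from
$f=\varphi(z)+\langle p,\tau(y)\rangle+\frac12\langle A\tau(x),\tau(x)\rangle$. So the
two conditions are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
Sufficiency is contained in Theorem \ref{array}. For necessity we use convergence of
types: \emph{if $\F_n\to\F$ with $\F$ full, and $a_n$ are affine maps with
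$\{a_n\F_n\}$ uniformly tight, then $\{a_n\}$ is bounded.} Indeed, otherwise some
coordinate $\lambda_n$ of $a_n$ has norm $r_n\to\infty$ along a subsequence, and
$\lambda_n/r_n\to\lambda\ne0$. Then
$\F[|\lambda|\wedge1]=\lim\F_n[|\lambda_n/r_n|\wedge1]=0$, contradicting fullness. It
follows that the affine maps $g$ with $g\F=\F$, which are invertible by fullness, form a
compact Lie group $\mathcal K$.

Suppose that $B_nS_n-c_n$ converges to $\F$. By Theorem \ref{array}, $\{G_n\}$ is
relatively compact, and $\LL_1^G=\F$ for every limit point $G$. Fix an integer $j\ge2$.
The sum of the first $n'=\fl{n/j}$ terms of row $n$ is an affine image of
$B_{n'}S_{n'}-c_{n'}$. Along a subsequence with $G_n\to G$, it converges to $\LL_{1/j}^G$.
By convergence of types, $\LL_{1/j}^G=a\F$ for some affine map $a$.

Write $\hat a(z)=ja(z/j)$. The map $a\mapsto\hat a$ is conjugation by a dilation, and
$(a\F)^{*j}=\hat a\F^{*j}$. Hence $\F=\hat a\F^{*j}$, and $a$ is invertible. The symmetry
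group of $\F^{*j}$ is therefore $\mathcal K_j=\hat a^{-1}\mathcal K\hat a$. It contains
$\hat{\mathcal K}=\{\hat g:g\in\mathcal K\}$. Both groups are conjugate to $\mathcal K$,
so they have the same dimension and the same finite number of components. Thus
$\mathcal K_j=\hat{\mathcal K}$.

If $G'$ is another limit point and $\LL_{1/j}^{G'}=a'\F$, then
$\hat a^{-1}\hat a'\in\mathcal K_j$. So $a^{-1}a'\in\mathcal K$, that is,
$\LL_{1/j}^{G'}=\LL_{1/j}^G$. This holds for every $j$, and \eqref{expand} gives $G'=G$.
\end{proof}

\section{Examples}

\subsection{The hypotheses (A1)--(A3)}

In both examples $d=1$ and $\alpha\in(1,2)$, and the i.i.d.\ sequence is realized on a
product space \cite{Peng}.

\begin{example}[(A1)--(A3) do not imply convergence]\label{ex:source}
Let $\kappa_0=1$, $\kappa_1=3$ and $\kappa_2(r)=2+\sin\log\log r$. Fix $r_0\ge e$ with
$6r_0^{-\alpha}\le\alpha$. Under $P_j$, $j=0,1,2$, let $Z$ have density
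$\kappa_j(|z|)|z|^{-1-\alpha}$ on $\{|z|>r_0\}$, with the remaining mass at $0$. Let
$X=0$. Let $Y=0$ under $P_0$ and $P_1$, and $Y=1$ under $P_2$. Put $\E=\max_jE_{P_j}$.
Then (A1) holds and $\E[\pm Z]=0$.

Write $I\varphi(z)=\int\delta_\lambda\varphi(z)|\lambda|^{-1-\alpha}d\lambda$. If
$\varphi'$ and $\varphi''$ are bounded, then
$|\delta_\lambda\varphi|\le c(|\lambda|\wedge\lambda^2)$. Also
$\kappa_j(|\lambda|r)-\kappa_j(r)\to0$ as $r\to\infty$, for each $\lambda\ne0$. By symmetry
and dominated convergence,
\begin{align*}
s^{-1}E_{P_j}[\varphi(z+s^{1/\alpha}Z)-\varphi(z)]
&=\int_{|\lambda|>r_0s^{1/\alpha}}\delta_\lambda\varphi(z)\,
\frac{\kappa_j(|\lambda|s^{-1/\alpha})}{|\lambda|^{1+\alpha}}\,d\lambda\\
&=\kappa_j(s^{-1/\alpha})I\varphi(z)+o(1),
\end{align*}
uniformly in $z$. Since $1\le\kappa_2\le3$, (A3) holds with
$\mathcal L=\{\kappa|\lambda|^{-1-\alpha}d\lambda:1\le\kappa\le3\}$. For
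$\varphi(z)=\sqrt{1+z^2}$, the first line shows that
$\E[\varphi(z+n^{-1/\alpha}Z)]\le\varphi(z)+c/n$ for all $z$. Iterating $n$ times gives
(A2).

Now choose $\varphi\in C_b^3$ with $I\varphi(0)=1$, and take $p=3$ and $A=0$. The $n$-th
term of \eqref{J} is $\kappa_2(n^{1/\alpha})+3+o(1)$, which has no limit. By Theorem
\ref{main}(ii), $N_{1/n}S_n$ does not converge in distribution. As the sequence is
uniformly tight, $\E[\phi(N_{1/n}S_n)]$ diverges for some $\phi\in C_{b,Lip}$.

In the proof in \cite{HJLP}, the set $\Theta$ is built from a convergent subsequence, and
uniqueness for the PIDE is then used to pass to the whole sequence. But $\Theta$ can depend
on the subsequence. Here the jump intensity paired with the drift $1$ can be any number in
$[1,3]$.
\end{example}

\begin{example}[Convergence without (A3)]\label{ex:nonstable}
Let $X=Y=0$, and let $\E$ be the supremum over all centred laws of $Z$ with
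$P(|Z|>r)\le r^{-\alpha}$ for all $r>0$. The $n$-th term of \eqref{J} is the supremum of
$\int\delta_\lambda\varphi(0)\nu(d\lambda)$ over all centred measures $\nu$ of mass at most
$n$ with $\nu(|\lambda|>r)\le r^{-\alpha}$ for all $r>0$. This is bounded and nondecreasing
in $n$, so the normalized sums converge. The uncertainty set of the limit contains the L\'evy
measure $\frac12(\delta_1+\delta_{-1})$. By Lemma \ref{triplets}, no set of stable L\'evy
measures describes this limit.
\end{example}

\subsection{Proof of Theorem \ref{nonunique}}

It suffices to treat $m=1$, since the example can be placed on a coordinate axis. The idea is
to add a jump that is useful only when little time remains, and only at points that an optimal
path cannot then occupy.

Fix $n\ge1$. Put $h=1/n$, $\eps=10^{-3}$ and $\rho(w)=e^{(|w|-1)^+}$. Consider four kinds of
probability measures on $\R$, which we call \emph{moves}:
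\begin{enumerate}
\item \emph{drift}: $\delta_b$ with $|b|\le h$;
\item \emph{single jump}: $(1-p)\delta_0+p\delta_w$ with $w\in\R$ and $p=\eps h/\rho(w)$;
\item \emph{wide pair}: $(1-2p)\delta_0+p(\delta_z+\delta_{-z})$ with $z=\frac12$ and
$p=\frac34\eps h$;
\item \emph{narrow pair}: the same with $z=\frac14$ and $p=\frac23\eps h$.
\end{enumerate}
Let $\F_n$ be the supremum over the first three kinds, and $\F_n'$ the supremum over all four.
With $k_n=n$, both arrays satisfy (b) of Theorem \ref{array}, with limits
\begin{align*}
G[f]&=|f'(0)|\vee\sup_w\frac{\eps(f(w)-f(0))}{\rho(w)}
\vee\tfrac34\eps\big(f(\tfrac12)+f(-\tfrac12)-2f(0)\big),\\
G'[f]&=G[f]\vee\tfrac23\eps\big(f(\tfrac14)+f(-\tfrac14)-2f(0)\big).
\end{align*}
Let $0\le f\le1$, with $f(\pm\frac14)=1$ and $f(0)=f(\pm\frac12)=0$. Then $G[f]=\eps$ and
$G'[f]=\frac43\eps$, so $G\ne G'$. We prove that
\begin{equation}\label{equal}
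\F_n^{*n}=\F_n'^{*n}\qquad\text{for every }n .
\end{equation}
This gives $\LL_1^G=\LL_1^{G'}$. Alternating between $\F_n$ and $\F_n'$ then gives the required
array.

Fix $\phi\in C_{b,Lip}$ and put $U_k=T_{\F_n'}^k\phi$ for $0\le k\le n$. Drift moves give
\begin{equation}\label{drift}
U_i(y)\ge U_j(y')\qquad\text{if }|y-y'|\le(i-j)h .
\end{equation}
At each state $(k+1,x)$ choose a move that maximizes the integral of $U_k(x+\cdot)$, breaking
ties in the order 1, 2, 3, 4. A maximizer exists, because $U_k$ is bounded and continuous and
$\rho(w)\to\infty$ as $|w|\to\infty$. The next state is $(k,x+w)$, where $w$ is an atom of the
chosen move. We say that a \emph{jump occurs} if $w\ne0$ and the move is not a drift. A path of
states along which no jump occurs is \emph{quiet}. On a quiet path the position changes by at
most $h$ per step.

We show that the narrow pair is never chosen at a state accessible from $(n,0)$. Induction on $k$
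then gives $U_k(x)\le T_{\F_n}^k\phi(x)$ at all accessible states. Since $\F_n\le\F_n'$, this
proves \eqref{equal}.

\medskip
\emph{Step 1: consequences of choosing a pair.} Suppose that a pair with offset $z$ is chosen at
$(k+1,x)$. Put
\[
c=U_k(x),\qquad g=\sup_w\frac{U_k(x+w)-c}{\rho(w)},\qquad g_\pm=U_k(x\pm z)-c\le g .
\]
The pair is strictly better than staying put, so $g>0$. It is also at least as good as every single
jump, so $\frac34(g_++g_-)\ge g$. Hence
\begin{equation}\label{valley}
g_\pm\ge g/3>0 .
\end{equation}
For the narrow pair we have moreover $g_++g_-\ge\frac32g$.

In every move of kind 2, 3 or 4, the jump atoms $w$ and their weights $p$ satisfy
$\sum pe^{|w|}\le e\eps h$. In particular, every move integrates $e^{|w|}$ to at most $e^h$. We
start from $U_k(y)\le c+ge^{|y-x|}$, and iterate for $j>k$ or use \eqref{drift} for $j<k$. This gives
\[
U_j(y)\le c+ge^{1+|y-x|}\qquad(0\le j\le n,\ y\in\R).
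\]
Consider a quiet path from $(i,y)$ to $(j,y')$ that stays within distance $2$ of $x$. A drift step
leaves the value of $U$ unchanged. At any other step, from a state $(l,y'')$,
\[
U_l(y'')-c\le(U_{l-1}(y'')-c)^++e^3g\cdot e\eps h .
\]
There are at most $n$ steps, so
\begin{equation}\label{quiet}
(U_i(y)-c)^+\le(U_j(y')-c)^++\eta g,\qquad\eta:=e^4\eps<\tfrac1{12}.
\end{equation}

\emph{Step 2: the narrow pair is not chosen at $(k+1,x)$ if $kh\ge\frac14$.} Suppose that it is.
Follow the quiet path from $(k,x+\frac14)$ to its end $(0,y)$. By \eqref{valley} and \eqref{quiet},
\[
\phi(y)\ge c+g_+-\eta g>c=U_k(x).
\]
So $|y-x|>kh$, by \eqref{drift}. Since also $|y-x-\frac14|\le kh$, we have
$kh<y-x\le kh+\frac14$. As $kh\ge\frac14$, this gives $|y-x-\frac12|\le kh$. Therefore
\[
U_k(x+\tfrac12)\ge\phi(y)\ge c+g_+-\eta g .
\]
In the same way, $U_k(x-\frac12)\ge c+g_--\eta g$. Since $g_++g_-\ge\frac32g$ and $\eta<\frac1{12}$,
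\[
\tfrac34(g_++g_--2\eta g)\ge\tfrac23(g_++g_-).
\]
So the wide pair is at least as good as the narrow one, contrary to the tie-breaking rule.

\medskip
\emph{Step 3: when a pair can be chosen.} Suppose that a pair with offset $z$ is chosen at
$(k+1,x)$, on a path from $(n,0)$. Let $(i,x_0)$ be the state just after the last jump on this path,
or $(n,0)$ if no jump has occurred. Put $t=(i-k)h$. The path from $(i,x_0)$ to $(k,x)$ is quiet, so
$|x-x_0|\le t$. By \eqref{quiet} and \eqref{valley},
\[
U_i(x_0)\le c+\eta g<U_k(x\pm z).
\]
By \eqref{drift}, neither $x+z$ nor $x-z$ lies in $[x_0-t,x_0+t]$, although $x$ does. Using
\eqref{drift} once more, we conclude that
\begin{equation}\label{key}
t<z,\qquad U_i(x_0\pm z)\ge U_k(x\pm z)>U_i(x_0).
\end{equation}

The last jump cannot have been a single jump, of size $w$ say. Such a jump is chosen only when its
gain is positive. The jump $w'=w-z\,\mathrm{sgn}\,w$ has $\rho(w')\le\rho(w)$, and by \eqref{key} it
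lands at a strictly better point. So $w$ would not have been optimal.

Nor can the last jump have come from a pair with the same offset $z$. In that case \eqref{valley},
applied to the earlier choice, gives $U_i(x_0)>U_i(x_0-z)$ or $U_i(x_0)>U_i(x_0+z)$, contrary to
\eqref{key}.

\medskip
\emph{Step 4: conclusion.} Suppose that the narrow pair is chosen on some path from $(n,0)$, for the
first time at $(k+1,x)$. If no jump has occurred, Step 3 gives $(n-k)h<\frac14$. Otherwise, by Step 3,
the last jump came from a wide pair and led to a state $(i,x_0)$ with $(i-k)h<\frac14$. Apply Step 3 to
that wide pair. A jump preceding it could be neither single nor wide, and no narrow pair had yet been
chosen. So no jump preceded it, and $(n-i)h<\frac12$. In both cases $kh>\frac14$, which contradicts
Step 2. This proves \eqref{equal} and the theorem. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{compact}}

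For each $r$, the unit ball of $C_b^3$ is totally bounded in $C^2(\{|z|\le2r\})$. Also
$|G[f]-G[g]|\le G[f-g]\vee G[g-f]$. By \eqref{local}, for every $\eta>0$ there is therefore a finite
subset of the unit ball with the following property: each $f$ in the ball has some $g$ in the subset
with $|G[f]-G[g]|\le\eta$ for all $G$ in the family. By \eqref{bound} and a diagonal argument, every
sequence in the family has a subsequence that is Cauchy for $\|\cdot\|$. The limit inherits the defining
properties of a generator.

If $G_n\to G$ pointwise and $G$ is a generator, then $K(G_n)$ is bounded. Moreover
$\sup_nG_n[\chi_R]\to0$, because $G_n[\chi_R]$ is nonincreasing in $R$. So the first assertion applies,
and $G$ is the only limit point. \qed

\subsection{Proof of Lemma \ref{triplets}}

Let $\ell$ be a linear generator. It is positive on $C_c^3(\R^m\setminus\{0\})$, so it is given there by
a Radon measure $\nu$, and $\int\omega\,d\nu\le\ell[\omega]$. Suppose that $f$, $Df$ and $D^2f$ vanish
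at $0$. Then $|f(1-\chi_\delta)|\le C\|f\|_3\,\delta\,\omega$ for $\delta\le1$, and
$|f\chi_R|\le\|f\|_\infty\chi_R$. Letting $\delta\to0$ and $R\to\infty$ gives $\ell[f]=\int f\,d\nu$.

For general $f$, it follows that
\[
\ell[f]-\int\big(f-f(0)-\langle Df(0),\tau\rangle\big)d\nu
\]
is a linear function of $Df(0)$ and $D^2f(0)$. This defines $b$ and $Q$. Testing with
$\langle\xi,z\rangle^2(1-\chi_\delta)$ and letting $\delta\to0$ gives $Q\ge0$. So $\ell=\ell_\theta$ for
a unique triplet $\theta$.

Every linear functional below a generator $G$ is itself a generator. By the Hahn--Banach theorem,
$G=\max_{\theta\in\Theta(G)}\ell_\theta$. The set $\Theta(G)$ is convex and closed, and it is compact by
Lemma \ref{compact}.

Conversely, let $\Theta$ be an uncertainty set. Then $G=\max_\Theta\ell_\theta$ is a generator, since
$G[\chi_R]\to0$ by Dini's theorem. The set $\{\ell_\theta:\theta\in\Theta\}$ is convex and weak$^*$
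compact in the dual of $C_b^3$. Separating it from closed balls gives, for any triplet $\theta'$,
\[
\mathrm{dist}(\theta',\Theta)=\sup_{\|f\|_3\le1}\big(\ell_{\theta'}[f]-G[f]\big).
\]
This yields both $\Theta(G)=\Theta$ and the formula for the Hausdorff distance. \qed

\end{document}
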